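\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{{\vec e}}
\newcommand{\ep}{{\vec e\,'}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The singular loci of the splitting degeneracy schemes of general $k$-gonal curves}
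\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:C\to\PP^1$ be a general covering of degree $k$.
We determine the smooth locus of every Brill-Noether degeneracy scheme $\Sb_\e(C,f)$, by means of a formula for the dimension of its tangent space at each point.
Earlier results gave sufficient conditions for smoothness.

We then list the irreducible components of the singular locus and find the singularity at a general point of each of them.
Up to a smooth factor it is a cone over a Segre product of two or three projective spaces, over a smooth quadric, or over a fibre product of two scrolls.
These results apply in particular to every irreducible component of $W^r_d(C)$, and they hold in any characteristic.
\end{abstract}

\begin{subject}
14H51, 14B05
\end{subject}

\begin{keywords}
Hurwitz-Brill-Noether theory, splitting degeneracy loci, gonality, singular locus, generic singularities
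\end{keywords}

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $F$.
The line bundles of degree $d$ with at least $r+1$ independent sections form the Brill-Noether scheme $W^r_d(C)\subset\Pic^d(C)$.
If $C$ is general and $r>d-g$, its singularities are governed by the Gieseker-Petri theorem \cite{Gi}.
The singular locus is $W^{r+1}_d(C)$, and at a general point of that locus the singularity is, up to a smooth factor, the cone over a Segre product of two projective spaces.
We are going to obtain the corresponding description for general $k$-gonal curves.

Let $f:C\to\PP^1$ be a covering of degree $k\ge2$ and let $M=f^*\OO(1)$.
For $L\in\Pic^d(C)$ the bundle $f_*L$ is isomorphic to $\OO(\e)=\bigoplus\OO(e_i)$ for a unique \emph{splitting sequence} $\e=(e_1\le\dots\le e_k)$ with sum $d-g+1-k$.
Put
\[
h_\e(t)=\sum_i\max\{e_i-t,0\},\qquad u(\e)=\sum_{i,j}\max\{e_j-e_i-1,0\}.
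\]
Following \cite{La} and \cite{CPJ}, the splitting locus $\Sigma_\e(C,f)$ consists of the line bundles with splitting sequence $\e$.
It is open in the degeneracy locus
\[
\Sb_\e(C,f)=\{L\in\Pic^d(C): h^0(L-(t+1)M)\ge h_\e(t)\text{ for all }t\in\ZZ\},
\]
which has a determinantal scheme structure (Definition \ref{defscheme}).
We write $\ep\le\e$ if $h_\ep\ge h_\e$, so that $\Sb_\e(C,f)$ is the union of the $\Sigma_\ep(C,f)$ with $\ep\le\e$.
For a general $k$-gonal curve these schemes take over the role of the Brill-Noether schemes.
They have dimension $g-u(\e)$, and the irreducible components of $W^r_d(C)$ are found among them.

Several open subsets of $\Sb_\e(C,f)$ are known to be smooth for such a curve.
H.~Larson \cite{La} proved this for $\Sigma_\e(C,f)$.
E.~Larson, H.~Larson and Vogt \cite{LLV} added the splitting loci of codimension one, and proved that $\Sb_\e(C,f)$ is normal and Cohen-Macaulay.
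Coppens \cite[Theorem C, Corollary 2, Proposition 7]{Co2} found larger smooth open subsets, including the loci $V^r_{d,l}$ of \cite{FFR}, and used them to decide which Petri maps are injective.
He also showed that a component of $W^r_d(C)$ can be singular outside $W^{r+1}_d(C)$.
Concerning the singular points, Lin constructed resolutions and proved that the components of $W^r_d(C)$ have rational singularities \cite{Li1}, and decided which universal splitting loci are Gorenstein \cite{Li2}.
For complex hyperelliptic curves Budur and Doan \cite{BD} showed that the schemes $W^r_d(C)$ are locally catalecticant.

Our first theorem decides smoothness at every point of every $\Sb_\e(C,f)$.
Let $\ep\le\e$.
An integer $t$ is a \emph{contact} of the pair $(\e,\ep)$ if $h_\ep(t)=h_\e(t)$; all but finitely many integers are contacts.
A \emph{window} is a closed interval $[p,q]$ with $q-p\ge2$ whose end points are consecutive contacts.
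A sequence is \emph{balanced} if any two entries differ by at most $1$.
We say $\e$ is balanced on an interval $J$ if the sequence $\e|_J$ of its entries lying in $J$ is balanced.

\begin{theoremA}
Let $C$ be a general $k$-gonal curve, let $\ep\le\e$ and let $L\in\Sigma_\ep(C,f)$.
The scheme $\Sb_\e(C,f)$ is smooth at $L$ if and only if the windows of $(\e,\ep)$ are pairwise disjoint and $\e$ is balanced on each of them.
\end{theoremA}

This contains the smoothness results for $\Sb_\e(C,f)$ in \cite{Co2} (Remark \ref{remold}) and settles the case left undecided in \cite[Example 3]{Co2} (Example \ref{exopen}).

To list the components of the singular locus we use two operations on $\e$.
Let $t\in\ZZ$ and let $m_t$ be the number of entries of $\e$ equal to $t$.
Suppose at least two entries exceed $t$, and let $b$ be the smallest of them.
Replace this entry by $t$, and then, $b-t$ times in succession, add $1$ to a smallest entry exceeding $t$.
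Call the result $\e(t,+)$.
The pair $(\e,\e(t,+))$ has a single window, of the form $[t,q]$ (Lemma \ref{lemmove}), and we put
\[
B_t=\e|_{(t,q]},\qquad x_t=1+\sum_{c\in B_t}(c-t-1).
\]
If at least two entries are smaller than $t$, the mirror image of this operation gives $\e(t,-)$, with a single window $[p,t]$, and we put
\[
A_t=\e|_{[p,t)},\qquad y_t=1+\sum_{c\in A_t}(t-c-1).
\]
If both operations are defined, they affect different entries, and $\e(t,\pm)$ denotes the result of performing both.

\begin{theoremB}
Let $C$ be a general $k$-gonal curve.
The singular locus of $\Sb_\e(C,f)$ is the union of the loci $\Sb_\ep(C,f)$, where $u(\ep)\le g$ and $\ep$ is one of the following sequences.
\begin{itemize}
\item[(S1)] Two successive entries $a<b$ of $\e$ are replaced by $a-1,b+1$. Here either $b-a\ge3$, or $b-a=2$ and $\min\{m_a,m_b\}=1$.
\item[(S2)] $\ep=\e(t,+)$, where $m_t>0$, $B_t$ is balanced and $x_t\ge2$; or $\ep=\e(t,-)$, where $m_t>0$, $A_t$ is balanced and $y_t\ge2$.
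\item[(S3)] Four successive entries $p<a\le b<q$ of $\e$ are replaced by $p,p,q,q$. Here $b-a\le1$, $a+b=p+q$ and $q-p\ge3$.
\item[(S4)] $\ep=\e(t,\pm)$, where $A_t$ and $B_t$ are balanced, and either $m_t=0$ or $x_t=y_t=1$.
\end{itemize}
Each of these loci is an irreducible component of the singular locus if $u(\ep)<g$, and consists of isolated singular points if $u(\ep)=g$.
\end{theoremB}

In case (S1), let $E_-$ be the sum of the summands of $\OO(\ep)$ of degree $a-1$ or $a$, and let $E_+$ be the sum of those of degree $b$ or $b+1$.

\begin{theoremC}
Let $C$ be a general $k$-gonal curve, let $\ep$ be as in Theorem B and let $L\in\Sigma_\ep(C,f)$.
The completion of $\Sb_\e(C,f)$ at $L$ is isomorphic to the completion at the origin of $\widehat X\times\mathbb A^{g-u(\ep)}$, where $\widehat X$ is the affine cone over the following smooth projective variety $X$.
\begin{itemize}
\item[(S1)] $\PP(E_+)\times_{\PP^1}\PP(E_-^\vee)$, embedded by $H^0(E_+\otimes E_-^\vee(-2))$.
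\item[(S2)] The Segre variety $\PP^{m_t}\times\PP^{x_t-1}$, respectively $\PP^{m_t}\times\PP^{y_t-1}$.
\item[(S3)] The Segre variety $\PP^{m_p}\times\PP^{m_q}\times\PP^{q-p-2}$.
\item[(S4)] The Segre variety $\PP^1\times\PP^{x_t+y_t-1}$ if $m_t=0$, and a smooth quadric in $\PP^{2m_t+3}$ if $m_t>0$.
\end{itemize}
In particular $\Sb_\ep(C,f)$ has codimension $\dim X+1$ in $\Sb_\e(C,f)$, and $\Sb_\e(C,f)$ has multiplicity $\deg X$ at $L$.
\end{theoremC}

At an arbitrary point, Proposition \ref{propglue} reduces the description of the singularity to pairs with a single window.
We do not compute the multiplicities at all of these deeper points.

Theorems B and C are modelled on results for Schubert varieties in the classical flag variety.
There the components of the singular locus were found in \cite{BW,Cor,KLR,Ma1}, and the generic singularities are cones of matrices of rank at most one or quadric cones \cite{Cor,Ma2}.
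Singularities along minimal degenerations, which here means that no sequence lies strictly between $\ep$ and $\e$, were studied in the language of matrix pencils by Bender and Bongartz \cite{BB}.
Theorem C overlaps with their work for such pairs, but in general the pairs in Theorem B are not minimal degenerations.

The generality of the covering enters through the results of \cite{La} and \cite{LLV}, which are recalled in Section \ref{secprel}.
In Section \ref{sectan} we prove Theorem A (see Theorem \ref{thmtan}).
As in \cite{Co1,Co2}, we intersect the tangent spaces to the Brill-Noether schemes of the twists of $L$; the new step is an exact comparison of the result with $u(\e)$.
Theorem B is proved in Section \ref{seccomp} (see Theorem \ref{thmmax}) and is applied there to the components of $W^r_d(C)$.
Theorem C is proved in Section \ref{secloc} (see Theorem \ref{thmcone}), which ends with examples.

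\subsection{Some conventions and notations}

A general $k$-gonal curve is a curve $C$ together with a general covering $f:C\to\PP^1$ of degree $k$.
No inequality between $k$ and $g$ is needed.
In positive characteristic at most $k$, the word general refers to the component of the Hurwitz space used in \cite{La,LLV}.
Entries of sequences are always counted with multiplicity.
We write $c_+=\max\{c,0\}$ for an integer $c$, and $\one_J$ for the indicator function of $J\subset\ZZ$.
Projective bundles parametrize quotients of rank one.

\section{Preliminaries}\label{secprel}

\begin{definition}\label{defscheme}
Let $\mathcal E$ be a vector bundle on $\PP^1\times T$ whose fibres over $T$ have the rank and degree of $\OO(\e)$, and let $\pi$ be the projection to $T$.
For $t\in\ZZ$, the locus where the fibre $E$ satisfies $h^0(E(-t-1))\ge h_\e(t)$ is given its scheme structure by the corresponding Fitting ideal of $R^1\pi_*\mathcal E(-t-1)$.
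The \emph{degeneracy scheme of type $\e$} is the intersection of these subschemes of $T$.
Its formation commutes with base change.
If $T=\Pic^d(C)$ and $\mathcal E$ is the direct image of a Poincar\'e bundle, it is the scheme $\Sb_\e(C,f)$.
\end{definition}

We use the following known results.

\begin{proposition}\label{propknown}
Let $C$ be a general $k$-gonal curve of genus $g$.
\begin{enumerate}
\item $\Sigma_\e(C,f)$ is non-empty if and only if $u(\e)\le g$. Its closure is $\Sb_\e(C,f)$, which then has pure dimension $g-u(\e)$ \cite[Theorem 1.2, Lemma 2.1]{La}.
\item For every $L\in\Pic^d(C)$ the Kodaira-Spencer map
\[
\theta_L:T_L\Pic^d(C)=H^1(C,\OO_C)\to\Ext^1(f_*L,f_*L)
\]
is surjective \cite[Introduction and Section 4]{La}.
\item If $u(\e)<g$ then $\Sb_\e(C,f)$ is irreducible \cite[Theorem 1.2]{LLV}.
\item For $\ep\le\e$, the degeneracy scheme of type $\e$ in the versal deformation space of $\OO(\ep)$ is normal, of codimension $u(\e)$ \cite[Corollary 1.3]{LLV}.
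\end{enumerate}
\end{proposition}

In \cite{La} it is assumed that $k>2$.
For $k=2$ statement (2) is immediate, because the dual of $\theta_L$ is the multiplication of binary forms by a fixed non-zero section of a line bundle on $C$.

For a pair $\ep\le\e$ we always write $\delta=h_\ep-h_\e$.
This is a non-negative function with finite support, and its zeros are the contacts.
Let $m'_t$ be the number of entries of $\ep$ equal to $t$.
The second difference of $h_\e$ at $t$ is $m_t$, hence
\begin{equation}\label{eqmult}
m'_t-m_t=\delta(t-1)-2\delta(t)+\delta(t+1).
\end{equation}
Since $\e$ and $\ep$ have the same length and the same sum, we also have
\begin{equation}\label{eqmirror}
\delta(t)=\sum_i(t-e'_i)_+-\sum_i(t-e_i)_+ .
\end{equation}
So changing the signs of all entries replaces $\delta(t)$ by $\delta(-t)$.
This is the symmetry meant when we speak of mirror images.

\begin{lemma}\label{lemwindow}
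\begin{enumerate}
\item The end points of a window are entries of $\ep$.
\item The interior of a window contains at least two entries of $\e$.
\item An interval on which $\e$ is balanced contains at most one window.
\item $u(\ep)-u(\e)=\sum_t\delta(t)(m'_{t-1}+m_{t+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[p,q]$ be a window.
The right hand side of \eqref{eqmult} is positive for $t=p$ and $t=q$, which gives (1).
Its sum over $p<t<q$ is $-\delta(p+1)-\delta(q-1)\le-2$, which gives (2).
Entries in the interiors of two different windows have a contact strictly between them, so (3) follows from (2).
For (4), start from $u(\ep)=\sum_{i,j}(e'_j-e'_i-1)_+$.
Replacing all $e'_j$ by $e_j$ decreases this sum by $\sum_i\delta(e'_i+1)$.
Then replacing all $e'_i$ by $e_i$ decreases it by $\sum_j\delta(e_j-1)$, because of \eqref{eqmirror}.
\end{proof}

\section{The smooth locus of the splitting degeneracy loci}\label{sectan}

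In this section $C$ is a general $k$-gonal curve, $\ep\le\e$ and $L\in\Sigma_\ep(C,f)$.
Fix an isomorphism of $E=f_*L$ with $\OO(\ep)$.
A class $\xi\in\Ext^1(E,E)$ then has components
$\xi_{ij}\in\Ext^1(\OO(e'_j),\OO(e'_i))=H^1(\OO(e'_i-e'_j))$.

\begin{proposition}\label{proptan}
A vector $v\in T_L\Pic^d(C)$ is tangent to $\Sb_\e(C,f)$ if and only if $\theta_L(v)_{ij}=0$ whenever there is a contact $t$ with $e'_i<t<e'_j$.
\end{proposition}

\begin{proof}
Fix $t\in\ZZ$.
Near $L$, the sheaf $R^1\pi_*\mathcal E(-t-1)$ is presented by a matrix of functions vanishing at $L$, with $h^0(E(-t-1))=h_\ep(t)$ columns and $h^1(E(-t-1))$ rows.
The derivative of this matrix along $v$ is the cup product
\begin{equation}\label{eqcup}
\xi\,\cup:H^0(E(-t-1))\to H^1(E(-t-1)),\qquad\xi=\theta_L(v)
\end{equation}
(compare \cite[Chapter IV, \S4]{ACGH}).
The $t$-th subscheme in Definition \ref{defscheme} is defined by the minors of order $\delta(t)+1$.
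If $\delta(t)>0$, they lie in the square of the maximal ideal and impose no condition on $v$.
If $t$ is a contact, the condition is that \eqref{eqcup} vanishes.

The blocks of \eqref{eqcup} are the maps
\[
\xi_{ij}\,\cup:H^0(\OO(e'_j-t-1))\to H^1(\OO(e'_i-t-1)).
\]
Source and target are both non-zero exactly when $e'_i<t<e'_j$.
In that case the multiplication
\[
H^0(\OO(e'_j-t-1))\otimes H^0(\OO(t-1-e'_i))\to H^0(\OO(e'_j-e'_i-2))
\]
is surjective, so by Serre duality the block vanishes if and only if $\xi_{ij}=0$.
\end{proof}

\begin{theorem}\label{thmtan}
The number $\dim T_L\Sb_\e(C,f)-(g-u(\e))$ is equal to
\[
\sum_J u(\e|_J)+\sum_{[p,t],[t,q]}\Bigl(\delta(t+1)\sum_{p\le e'_i<t}(t-e'_i-1)+\delta(t-1)\sum_{t<e_j\le q}(e_j-t-1)\Bigr).
\]
The first sum runs over the windows $J$, and the second over the pairs of windows with a common end point.
\end{theorem}

\begin{proof}
Put $\kappa(a,b)=b-a-1$ if there is a contact $t$ with $a<t<b$, and $\kappa(a,b)=0$ otherwise.
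Since $\theta_L$ is surjective, Proposition \ref{proptan} shows that the tangent space has codimension $\sum_{i,j}\kappa(e'_i,e'_j)$.
So we have to compute $u(\e)-\sum_{i,j}\kappa(e'_i,e'_j)$.

Two integers differing by at least $2$ have no contact strictly between them if and only if they lie in a common window, and this window is unique.
Therefore
\begin{equation}\label{eqk0}
u(\e)-\sum_{i,j}\kappa(e_i,e_j)=\sum_Ju(\e|_J).
\end{equation}
Now fix $a$ and let $t$ be the smallest contact larger than $a$.
For all integers $b$ we have
\[
\kappa(a,b)=(t-a)(b-t)_+-(t-a-1)(b-t-1)_+ ,
\]
as both sides are $0$ for $b\le t$ and $b-a-1$ for $b>t$.
Using $\delta(t)=0$ we obtain
\begin{equation}\label{eqk1}
\sum_j\kappa(a,e_j)-\sum_j\kappa(a,e'_j)=(t-a-1)\,\delta(t+1).
\end{equation}
In the same way, if $b$ is fixed and $t$ is the largest contact smaller than $b$, then \eqref{eqmirror} gives
\begin{equation}\label{eqk2}
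\sum_i\kappa(e_i,b)-\sum_i\kappa(e'_i,b)=(b-t-1)\,\delta(t-1).
\end{equation}
Add \eqref{eqk0}, the equations \eqref{eqk2} for $b=e_1,\dots,e_k$, and the equations \eqref{eqk1} for $a=e'_1,\dots,e'_k$.
The left hand sides add up to $u(\e)-\sum_{i,j}\kappa(e'_i,e'_j)$.
The right hand side of \eqref{eqk1} or \eqref{eqk2} can be non-zero only if neither $t-1$ nor $t+1$ is a contact, that is, if there are windows $[p,t]$ and $[t,q]$.
Such a contact $t$ occurs in \eqref{eqk1} for $p\le a<t$, and in \eqref{eqk2} for $t<b\le q$.
This gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{propknown}(1), the scheme is smooth at $L$ if and only if the expression in Theorem \ref{thmtan} is zero.
All its terms are non-negative.
The term $u(\e|_J)$ is zero if and only if $\e$ is balanced on $J$.
The term of a pair $[p,t],[t,q]$ is always positive, because $p\le t-2$ is an entry of $\ep$ by Lemma \ref{lemwindow}(1).
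\end{proof}

\begin{remark}\label{remold}
In \cite[Corollary 2]{Co2} there is an integer $c$ such that $\e$ is balanced on $(-\infty,c-1]$, while $\e$ and $\ep$ have the same entries in $[c,\infty)$.
Theorem C of that paper is a case with $c=0$.
Here all integers $t\ge c-1$ are contacts, so by Lemma \ref{lemwindow}(3) there is at most one window, and $\e$ is balanced on it.
In \cite[Proposition 7]{Co2} there is a single window $[a-1,a+1]$, and all entries of $\e$ in it are equal to $a$.
So these statements are special cases of Theorem A.
\end{remark}

\begin{remark}
For an arbitrary covering $f$ the map $\theta_L$ need not be surjective, and the expression in Theorem \ref{thmtan} is a lower bound.
So for every covering the condition of Theorem A is necessary for $\Sb_\e(C,f)$ to be smooth of dimension $g-u(\e)$ at $L$.
\end{remark}

\begin{example}
Let $\e=(0,0,10,10)$ and let $g$ be large.
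For $\ep=(-4,4,5,15)$ the windows are $[-4,4]$ and $[5,15]$, so $\Sb_\e(C,f)$ is smooth along $\Sigma_\ep(C,f)$.
For $\ep=(-5,5,5,15)$ they are $[-5,5]$ and $[5,15]$.
The sequence $\e$ is still balanced on both, but they meet, so $\Sb_\e(C,f)$ is singular along $\Sigma_\ep(C,f)$.
\end{example}

\section{The components of the singular locus}\label{seccomp}

Fix $\e$.
A sequence $\ep\le\e$ is determined by its function $\delta$, and we call the functions arising in this way \emph{admissible}.
Larger sequences correspond to smaller functions.
An admissible function is \emph{regular} if it satisfies the condition of Theorem A, and \emph{irregular} otherwise.
We have to find the minimal irregular functions.

If two entries $a\le b$ of $\e$ are replaced by $a-1,b+1$, then $\delta=\one_{[a,b]}$, and the only window is $[a-1,b+1]$.
The operation $\e(t,+)$ is a succession of such steps, so $\e(t,+)\le\e$.
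Let $\lambda_t^+$ be its function, and let $\lambda_t^-$ be the function of $\e(t,-)$.
The function of $\e(t,\pm)$ is $\lambda_t^-+\lambda_t^+$.
We use the next lemma together with its mirror image.

\begin{lemma}\label{lemmove}
\begin{enumerate}
\item The function $\lambda_t^+$ has a single window $[t,q]$. The sequence $\e(t,+)$ has $m_t+1$ entries equal to $t$, and its entries in $(t,q]$ are equal to $q-1$ or $q$.
\item If $\delta$ is admissible and $\delta(t)=0<\delta(t+1)$, then $\lambda_t^+$ is defined and $\lambda_t^+\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the number of entries of $\e$ exceeding $t$.
In the situation of (2) we have $n\ge2$ by Lemma \ref{lemwindow}(2), so $\lambda_t^+$ is defined.
Let $w$ be the smallest entry of $\e(t,+)$ exceeding $t$.
The entries changed by the operation lie in $[t,w+1]$, both before and after the change.
Hence $\lambda_t^+(s)=0$ for $s\le t$ and for $s\ge w+1$.
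As $\e(t,+)$ has $n-1$ entries exceeding $t$, on $[t,w]$ we have
\[
\lambda_t^+=\ell-h_\e,\qquad\text{where }\ell(s)=h_\e(t)-(n-1)(s-t).
\]
So $\lambda_t^+$ is concave and non-negative on $[t,w]$, and $\lambda_t^+(t+1)=1$.
Therefore it has a single window $[t,q]$, with $q=w$ or $q=w+1$.
This proves (1).

In (2), the convex function $h_\e+\delta$ agrees with $\ell$ at $t$ and is at least $\ell$ at $t+1$.
Hence it is at least $\ell$ on $[t,\infty)$, and $\delta\ge\lambda_t^+$.
\end{proof}

\begin{theorem}\label{thmmax}
The minimal irregular functions are exactly the functions of the sequences {\rm(S1)--(S4)}.
\end{theorem}

\begin{proof}
\underline{The listed functions are minimal irregular.}

In cases (S1), (S2) and (S3) there is one window and $\e$ is not balanced on it.
In case (S4) two windows meet.
So the function $\delta$ is irregular in each case.
Let $\delta'\le\delta$ be admissible and different from $\delta$.
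We show that $\delta'$ is regular.

(S1). Here $\delta=\one_{[a,b]}$.
By \eqref{eqmult}, the end points of a maximal interval on which $\delta'=1$ are entries of $\e$, and if this interval is a single point, it is a repeated entry.
So the only possible windows of $\delta'$ are $[a-1,a+1]$, if $m_a\ge2$, and $[b-1,b+1]$, if $m_b\ge2$.
Since $a+1$ and $b-1$ are not entries, $\e$ is balanced on both.
If both occur then $b-a\ge3$, so they are disjoint.

(S2). By symmetry assume $\delta=\lambda_t^+$, with window $[t,q]$.
Lemma \ref{lemmove}(2) gives $\delta'(t+1)=0$.
So the windows of $\delta'$ lie in $[t+1,q]$, where $\e$ is balanced, and Lemma \ref{lemwindow}(3) applies.

(S3). Here $\delta=\lambda_p^+=\lambda_q^-$, so $\delta'(p+1)=\delta'(q-1)=0$.
The windows of $\delta'$ lie in $[p+1,q-1]$, where $\e$ is balanced, and Lemma \ref{lemwindow}(3) applies.

(S4). The conditions say precisely that $\e$ is balanced on both windows $[p,t]$ and $[t,q]$ of $\delta$.
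By Lemma \ref{lemmove}(2), $\delta'$ vanishes at $t-1$ or at $t+1$, say at $t+1$.
Then it has at most one window in $[p,t]$, at most one in $[t+1,q]$, and no others.
So it is regular.

\medskip
\underline{There are no other minimal irregular functions.}

Let $\delta$ be minimal irregular.
First suppose $\e$ is balanced on every window.
Then two windows have a common end point $t$.
The irregular function $\lambda_t^-+\lambda_t^+$ is at most $\delta$, hence equal to it, and we are in case (S4).

Now let $[p,q]$ be a window on which $\e$ is not balanced.
It has at least two entries of $\e$ in its interior.
Let $a\le b$ be the smallest and the largest of them.

Suppose $b-a\ge2$.
Then $\one_{[a,b]}\le\delta$ is irregular, so $\delta=\one_{[a,b]}$.
Assume there is an entry $c$ with $a<c<b$.
If $b-c\ge2$ then $\one_{[c,b]}$ is irregular.
If $b-c=1$ then $\one_{[a,c]}$ is irregular, because its window contains $a$ and $b$.
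Both contradict minimality, so $a$ and $b$ are successive entries.
If $b-a=2$ and $m_a,m_b\ge2$, then $\one_{\{a\}}+\one_{\{b\}}$ is a smaller irregular function.
So we are in case (S1).

Suppose $b-a\le1$.
As $\e$ is not balanced on $[p,q]$, one of the following holds:
\begin{itemize}
\item[(i)] $p$ is an entry of $\e$ and $b\ge p+2$;
\item[(ii)] $q$ is an entry of $\e$ and $a\le q-2$;
\item[(iii)] $p$ and $q$ are entries of $\e$ and $q=p+2$.
\end{itemize}
By symmetry we can assume (i) or (iii).
The window of $\lambda_p^+\le\delta$ has an entry of $\e$ in its interior, so it contains $[p,a+1]$, and hence both $b$ and $p+2$.
Therefore $\lambda_p^+$ is irregular, and $\delta=\lambda_p^+$.
If $\e$ is balanced on $(p,q]$, we are in case (S2).

Otherwise (ii) holds as well.
Then $q-p\ge3$, and the mirror image of the last argument gives $\delta=\lambda_q^-$.
By Lemma \ref{lemmove}(1), an entry of $\ep$ in $(p,q)$ would be equal to both $q-1$ and $p+1$, so there is none.
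Moreover $m'_p=m_p+1$ and $m'_q=m_q+1$, and the entries outside $[p,q]$ are unchanged.
Comparing the lengths and the sums of $\e$ and $\ep$, we find that $\e$ has exactly two entries in $(p,q)$ and that $a+b=p+q$.
This is case (S3).
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A, the singular locus is the union of the loci $\Sigma_\ep(C,f)$ with irregular function.
It is closed, and $\Sb_\ep(C,f)$ is the closure of $\Sigma_\ep(C,f)$.
So it is the union of the loci $\Sb_\ep(C,f)$ whose function is minimal irregular, and these are listed in Theorem \ref{thmmax}.
By minimality, the open stratum $\Sigma_\ep(C,f)$ of one of them meets none of the others.
The remaining claims follow from Proposition \ref{propknown}(1) and (3).
\end{proof}

Let $r>d-g$.
By \cite[Lemma 2.2]{La}, the irreducible components of $W^r_d(C)$ come from sequences whose negative entries are balanced and whose non-negative entries are balanced.
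If $-1$ occurs in such a sequence, then all its entries are $-2$, $-1$ or $0$.

\begin{corollary}\label{corW}
Let $C$ be a general $k$-gonal curve, let $r>d-g$ and let $Z=\Sb_\e(C,f)$ be an irreducible component of $W^r_d(C)$.
Let $a$ be the largest entry of $\e$ that is at most $-2$, and let $b$ be the smallest non-negative entry.
The sequences in Theorem B are
\[
\e(a,+),\qquad\e(b,-),\qquad\e(t,\pm)\quad(a<t<b),
\]
as far as they are defined, together with the sequence {\rm(S1)} for $a,b$ if its conditions hold.
\end{corollary}

\begin{proof}
Either all entries belong to $\{a-1,a,b,b+1\}$, or $(a,b)=(-2,0)$ and all entries belong to $\{-2,-1,0\}$.
In both cases (S3) is impossible, and (S1) can only involve $a,b$.

Let $t$ be an entry for which $\e(t,+)$ is defined.
If $t=a$, then $B_t$ consists of all entries exceeding $a$, so it is balanced and $x_t\ge2$.
If $t>a$, then $x_t=1$.
If $t=a-1$, then $B_t$ contains $a$ and does not contain $a+1$, so it is balanced only if $x_t=1$.
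With the mirror image this settles (S2).

The sequence $\e(t,\pm)$ can be defined only for $a\le t\le b$.
The conditions of (S4) hold for $a<t<b$, and they fail for $t=a,b$ because $x_a,y_b\ge2$.
\end{proof}

\section{The local structure of the degeneracy loci}\label{secloc}

We use an explicit versal deformation of $\OO(\ep)$.
Let $U_0,U_\infty$ be the standard affine cover of $\PP^1$, and represent each $H^1(\OO(n))$ by the span of the usual monomial \v Cech cocycles.
An element $\xi$ of
\[
D(\ep)=\Ext^1(\OO(\ep),\OO(\ep))=\bigoplus_{i,j}H^1(\OO(e'_i-e'_j))
\]
is then an endomorphism of $\OO(\ep)$ over $U_0\cap U_\infty$ mapping each summand to summands of smaller degree.
Let $E_\xi$ be the bundle obtained by gluing $\OO(\ep)|_{U_\infty}$ to $\OO(\ep)|_{U_0}$ with $1+\xi$.
The Kodaira-Spencer map of this family at $0$ is the identity, so the family is versal there.
For $\ep\le\e$, let $Y(\e,\ep)\subset D(\ep)$ be its degeneracy scheme of type $\e$.

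\begin{lemma}\label{lemslice}
The scheme $Y(\e,\ep)$ is reduced and irreducible of dimension $u(\ep)-u(\e)$, and $E_\xi\cong\OO(\e)$ at its general point.
If $C$ is a general $k$-gonal curve and $L\in\Sigma_\ep(C,f)$, then the completion of $\Sb_\e(C,f)$ at $L$ is isomorphic to the completion of $Y(\e,\ep)\times\mathbb A^{g-u(\ep)}$ at the origin.
\end{lemma}

\begin{proof}
The group $\prod_t\mathrm{GL}(m'_t)$ acts on $D(\ep)$ by conjugation.
This action lifts to the family, so it preserves $Y(\e,\ep)$.
A one-parameter subgroup multiplies $\xi_{ij}$ by $\tau^{e'_j-e'_i}$, and so contracts $D(\ep)$ to the origin.
Hence $Y(\e,\ep)$ is connected, and by Proposition \ref{propknown}(4) it is everywhere normal of codimension $u(\e)$.
The loci of smaller splitting sequences have larger codimension.
This proves the first statement.

By versality, the family $\mathcal E$ over the completion of $\Pic^d(C)$ at $L$ is induced by a morphism to $D(\ep)$ with differential $\theta_L$.
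This morphism is formally smooth by Proposition \ref{propknown}(2), and degeneracy schemes commute with base change.
\end{proof}

We now cut $Y(\e,\ep)$ into two parts at a contact $t$.
By \eqref{eqmult} we have $m'_t=m_t+\delta(t-1)+\delta(t+1)$.
Put $\ep_+=\ep|_{[t,\infty)}$, and let $\e_+$ consist of $\e|_{[t,\infty)}$ and $\delta(t-1)$ further entries $t$.
Comparing second differences shows that $\ep_+\le\e_+$ is a pair with function $\delta\cdot\one_{[t,\infty)}$.
Define $\ep_-\le\e_-$ as the mirror image, and put $Y_\pm=Y(\e_\pm,\ep_\pm)$.
The spaces $D(\ep_-)$ and $D(\ep_+)$ are coordinate subspaces of $D(\ep)$ meeting only in $0$.

Write the part of degree $t$ of $\OO(\ep)$ as $W\otimes\OO(t)$.
The components of $\xi_+\in D(\ep_+)$ with target $W\otimes\OO(t)$ are Laurent polynomials with coefficients in $W$.
Let $I(\xi_+)\subset W$ be the span of these coefficients.
Likewise the components of $\xi_-\in D(\ep_-)$ with source $W\otimes\OO(t)$ determine a subspace $I(\xi_-)\subset W^\vee$.

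\begin{proposition}\label{propglue}
For every contact $t$,
\[
Y(\e,\ep)=\{\xi_-+\xi_+:\ \xi_-\in Y_-,\ \xi_+\in Y_+,\ I(\xi_-)\text{ annihilates }I(\xi_+)\}.
\]
If $t-1$ or $t+1$ is also a contact, then $Y(\e,\ep)=Y_-\times Y_+$.
\end{proposition}

\begin{proof}
Let $Y'$ be the closed set on the right hand side and let $\xi=\xi_-+\xi_+\in Y'$.
Write $W=W_+\oplus W_-$ with $W_+=I(\xi_+)$.
Then $\xi_+$ does not involve $W_-$ and $\xi_-$ does not involve $W_+$.
So $E_\xi=G_-\oplus G_+$, where $E_{\xi_\pm}=G_\pm\oplus(W_\mp\otimes\OO(t))$.
Thus
\[
E_\xi\oplus(W\otimes\OO(t))\cong E_{\xi_-}\oplus E_{\xi_+}.
\]
We also have $\OO(\e)\oplus(W\otimes\OO(t))\cong\OO(\e_-)\oplus\OO(\e_+)$.
Comparing $h^0$ of all twists gives $\xi\in Y(\e,\ep)$.
By Lemma \ref{lemslice} it remains to show $\dim Y'\ge\dim Y(\e,\ep)$.

We claim that $\Hom(E_{\xi_+},\OO(t))$ is the annihilator of $I(\xi_+)$ in $W^\vee$.
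A homomorphism is a pair $\phi_0,\phi_\infty$ of homomorphisms $\OO(\ep_+)\to\OO(t)$ over $U_0,U_\infty$ with $\phi_0\circ(1+\xi_+)=\phi_\infty$.
On $W\otimes\OO(t)$ both are given by the same $\omega\in W^\vee$.
Go through the other summands $\OO(e'_j)$ in order of increasing degree.
At each step the equation says that the $j$-th component of $\omega\circ\xi_+$ is a coboundary, so this component is zero.
Then $\phi_0$ and $\phi_\infty$ vanish on $\OO(e'_j)$, because $\Hom(\OO(e'_j),\OO(t))=0$.
This proves the claim.

For general $\xi_+\in Y_+$ we have $E_{\xi_+}\cong\OO(\e_+)$, so the claim gives
\[
\dim I(\xi_+)=m'_t-(m_t+\delta(t-1))=\delta(t+1).
\]
By symmetry $\dim I(\xi_-)=\delta(t-1)$ for general $\xi_-\in Y_-$.
On the open subset of $Y_-\times Y_+$ where both equalities hold, $Y'$ is locally given by $\delta(t-1)\delta(t+1)$ equations.
It meets this open subset, because $Y_+$ is stable under $\mathrm{GL}(W)$ and $\delta(t-1)+\delta(t+1)\le\dim W$.
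Hence
\[
\dim Y'\ge\dim Y_-+\dim Y_+-\delta(t-1)\delta(t+1).
\]
Now compute $\dim Y_-$, $\dim Y_+$ and $\dim Y(\e,\ep)$ with Lemma \ref{lemwindow}(4).
The terms of the first two sums are those of the third, except that in $\dim Y_-$ the coefficient of $\delta(t-1)$ is larger by $\delta(t+1)$.
So the right hand side equals $\dim Y(\e,\ep)$, as required.

Finally, if $\delta(t+1)=0$ then $I(\xi_+)=0$ for general, hence for all, $\xi_+\in Y_+$.
The case $\delta(t-1)=0$ is symmetric.
\end{proof}

In particular, if all windows lie in $[p,q]$, then cutting at $p$ and at $q$ gives
\begin{equation}\label{eqremove}
Y(\e,\ep)=Y(\e|_{[p,q]},\ep|_{[p,q]}).
\end{equation}
This is analogous to the cancellation rule of Kraft and Procesi \cite{KP} for nilpotent orbits.
Because of Lemma \ref{lemslice}, Theorem C follows from the next statement.

\begin{theorem}\label{thmcone}
If $\ep$ is one of the sequences {\rm(S1)--(S4)}, then $Y(\e,\ep)$ is the cone $\widehat X$ of Theorem C.
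\end{theorem}

\begin{proof}
By \eqref{eqremove} we may delete the entries lying in no window.
By Lemma \ref{lemslice} it is enough to find $\widehat X$ in $D(\ep)$, to check that it has dimension $u(\ep)-u(\e)$, and to check that $E_\xi\cong\OO(\e)$ for general $\xi\in\widehat X$.

We use the following observation.
Let $G'$ and $G''$ be balanced bundles, the summands of $G'$ having smaller degrees than those of $G''$.
Then $\Ext^1(G'',G')$ is the whole versal deformation space of $G'\oplus G''$, so the general extension of $G''$ by $G'$ is balanced.

\medskip
\underline{Case (S1).}

Here $\OO(\ep)=E_-\oplus E_+$, and $D(\ep)=\Ext^1(E_+,E_-)$ is dual to the space of sections of $N=E_+\otimes E_-^\vee(-2)$.
The conditions in (S1) say that all summands of $N$ have positive degree.
So $H^0(N)$ embeds the scroll $\PP(N)$, and with it the relative Segre variety $X\subset\PP(N)$.
If $k_\pm$ is the rank of $E_\pm$, then $\dim\widehat X=k_-+k_+$.
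This equals $u(\ep)-u(\e)$ by Lemma \ref{lemwindow}(4), applied to $\delta=\one_{[a,b]}$.

By Serre duality, the non-zero points $\xi\in\widehat X$ arise as follows.
Choose $z\in\PP^1$ and a homomorphism $\varphi:E_+\to E_-(z)|_z$ with one-dimensional image, and pull back the extension
\[
0\to E_-\to E_-(z)\to E_-(z)|_z\to0
\]
along $\varphi$.
Let $E'_+=\ker\varphi$, and let $E'_-\subset E_-(z)$ be the preimage of the image of $\varphi$.
The projection of the fibre product $E_\xi$ to $E_-(z)$ gives an exact sequence
\[
0\to E'_+\to E_\xi\to E'_-\to0 .
\]
For general $\varphi$, the bundle $E'_+$ is obtained from $E_+$ by changing one summand $\OO(b+1)$ into $\OO(b)$, and $E'_-$ is obtained from $E_-$ by changing one summand $\OO(a-1)$ into $\OO(a)$.
The sequence splits for degree reasons, so $E_\xi\cong\OO(\e)$.

\medskip
\underline{Case (S2).}

By symmetry let $\ep=\e(t,+)$, and write $m=m_t$, $x=x_t$.
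We only use that $B_t$ is balanced.
The sequence $\e$ consists of $m$ entries $t$ and of $B_t$.
By Lemma \ref{lemmove}(1), $\ep$ consists of $m+1$ entries $t$ and of a balanced sequence $B'$ of larger entries.
Since $(t,B')$ has the same length and sum as $B_t$, the space $H=\Ext^1(\OO(B'),\OO(t))$ has dimension $\sum_{c\in B'}(c-t-1)=x$.
So $D(\ep)=F^{m+1}\otimes H$, and
\[
u(\ep)-u(\e)=(m+1)x-m(x-1)=m+x
\]
is the dimension of the cone of decomposable tensors.
For a general decomposable $\xi$, the bundle $E_\xi$ is the direct sum of $\OO(t)^m$ and a general extension of $\OO(B')$ by $\OO(t)$.
This extension is balanced, so it is $\OO(B_t)$.

\medskip
\underline{Case (S3).}

Let $H=\Ext^1(\OO(q),\OO(p))$, of dimension $l=q-p-1$.
Then $D(\ep)=F^{m_p+1}\otimes F^{m_q+1}\otimes H$.
From $a+b=p+q$ we get $u(\e)=m_pm_ql+(m_p+m_q)(l-1)$.
So
\[
u(\ep)-u(\e)=m_p+m_q+l
\]
is again the dimension of the cone of decomposable tensors.
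For a general decomposable $\xi$, the bundle $E_\xi$ is the direct sum of $\OO(p)^{m_p}\oplus\OO(q)^{m_q}$ and a general extension of $\OO(q)$ by $\OO(p)$.
This extension is balanced, so it is $\OO(a)\oplus\OO(b)$.

\medskip
\underline{Case (S4).}

Apply Proposition \ref{propglue} at $t$.
Here $\dim W=m_t+2$.
The computation of case (S2), applied to the pairs $(\e_\pm,\ep_\pm)$, identifies $Y_+$ and $Y_-$ with the cones of decomposable tensors in $W\otimes F^{x_t}$ and in $W^\vee\otimes F^{y_t}$.
If $m_t>0$ then $x_t=y_t=1$, and $Y(\e,\ep)$ is the quadric cone
\[
\{(w,\omega)\in W\oplus W^\vee:\omega(w)=0\}.
\]
If $m_t=0$, identify $W^\vee$ with $W$ by a non-zero alternating form.
Two lines in $W$ then annihilate each other if and only if they coincide.
So $Y(\e,\ep)$ is the cone of decomposable tensors in $W\otimes F^{x_t+y_t}$.
\end{proof}

\begin{remark}
In case (S1) the hyperplane class of $X$ is the sum of the two tautological classes minus twice the class of a fibre.
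Expanding its top power gives
\[
\deg X=\frac{(k_-+k_+-1)!}{(k_--1)!\,(k_+-1)!}\Bigl(\frac{\deg E_+}{k_+}-\frac{\deg E_-}{k_-}-2\Bigr).
\]
If $k_-=k_+=1$, then $X$ is a rational normal curve of degree $b-a$.
This is the only case in which a component of the singular locus has codimension $2$.
It is also the only case occurring for $k=2$, in agreement with \cite{BD}.
\end{remark}

We finish by applying the theorems to three situations considered in \cite{Co2}.

\begin{example}\label{exopen}
Let $\e=(-3,-2,-2,-2,1,3)$ and $\ep=(-4,-3,-3,1,1,3)$.
Smoothness of $\Sb_\e(C,f)$ along $\Sigma_\ep(C,f)$ is left open in \cite[Example 3]{Co2}.
We take $g\ge u(\ep)=38$, so that this locus is not empty.
We have $\ep=\e(1,-)$, with window $[-4,1]$ and $y_1=10$.
This is case (S2).
So $\Sb_\e(C,f)$ is singular along $\Sigma_\ep(C,f)$, with multiplicity $10$, and transversally it is the cone over $\PP^1\times\PP^9$.
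\end{example}

\begin{example}
For $k\ge4$ the set $W^1_{g-1}(C)$ is $\Sb_\e(C,f)$ with $\e=(-2,-2,-1,\dots,-1,0,0)$.
If $g\ge2k-1$, it has singular points outside $W^2_{g-1}(C)$, with splitting sequence $\ep=(-3,-1,\dots,-1,1)$ \cite[Example 4]{Co2}.
This is case (S4) with $t=-1$ and $x_t=y_t=1$.
So they are double points, and the transversal singularity is a non-degenerate quadric cone in $2k-4$ variables.
\end{example}

\begin{example}
Let $C$ be a general $6$-gonal curve of genus $50$, and let $Z$ be the $20$-dimensional component of $W^4_{45}(C)$ given by $\e=(-4,-3,-3,-3,1,2)$.
In \cite[Example 7]{Co2} it is shown to be smooth along the open subset $V^4_{45,3}$.
By Corollary \ref{corW} its singular locus has exactly six irreducible components $\Sb_\ep(C,f)$.
The table gives their dimensions and the multiplicity of $Z$ at their general points.
\[
\begin{array}{lclrr}
\ep&\text{case}&X&\dim&\text{mult.}\\ \hline
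(-4,-4,-3,-3,2,2)&\text{(S1)}&\PP^1\times\PP(\OO(3)^2\oplus\OO(4)^2)&14&70\\
(-4,-3,-3,-3,-3,6)&\text{(S2)}&\PP^3\times\PP^7&9&120\\
(-4,-4,-3,-2,-2,5)&\text{(S4)}&\PP^1\times\PP^7&11&8\\
(-4,-4,-4,-1,-1,4)&\text{(S4)}&\PP^1\times\PP^9&9&10\\
(-5,-4,-4,0,0,3)&\text{(S4)}&\PP^1\times\PP^{11}&7&12\\
(-5,-5,-4,1,1,2)&\text{(S2)}&\PP^1\times\PP^{13}&5&14
\end{array}
\]
\end{example}

\end{document}
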